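\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}

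\title{Stable reducts of ordered abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the stable structures between $(G,+)$ and $(G,+,<)$ for every ordered abelian group $G$. There is a largest one, obtained by naming the definable subgroups of $G$, and we describe its definable sets explicitly. It reduces to $(G,+)$ if and only if $G$ is elementarily equivalent to an archimedean group. Alouf, Fornasiero and Kaplan had proved the ``if'' direction for groups with small quotients.

When $G$ is elementarily equivalent to an archimedean group, for instance a model of Presburger arithmetic, we classify all the intermediate structures, stable or not. We also extend the theorem of the same authors on expansions of 1-based groups beyond the weakly minimal case.
\end{abstract}

\maketitle

\section{Introduction}

Given a structure and one of its reducts, one would like to know what lies between them. We study this problem for an ordered abelian group $N=(G,+,<)$ and its underlying group. Definability is always with parameters, and an \emph{intermediate structure} is a reduct of $N$ that expands $(G,+)$. For the integers the answer is due to Conant.

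\begin{fact}[\cite{Conant}]\label{fact:conant}
Up to interdefinability, $(\Z,+)$ and $(\Z,+,<)$ are the only intermediate structures of $(\Z,+,<)$.
\end{fact}

The stable case had been settled by Conant and Pillay \cite{CP}. Alouf and d'Elb\'ee \cite{AdE} gave a second proof of Fact~\ref{fact:conant}. Following a suggestion of Conant, they also showed that it fails in proper elementary extensions, where one can name an infinite bounded interval. That example is unstable, and Alouf, Fornasiero and Kaplan proved that no stable example exists. Say that $N$ is \emph{regular} if it is elementarily equivalent to an archimedean ordered abelian group, and that an abelian group $G$ has \emph{small quotients} if $G/mG$ is finite for all $m\ge1$.

\begin{fact}[{\cite[Theorem 1.5]{AFK}}]\label{fact:afk-order}
If $N$ is regular and has small quotients, then an intermediate structure that is stable, or that defines no new subsets of $G$, is interdefinable with $(G,+)$.
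\end{fact}

They deduced this from a result on 1-based groups.

\begin{fact}[{\cite[Theorem 1.3]{AFK}}]\label{fact:afk-wm}
Let $M$ be a weakly minimal 1-based expansion of an abelian group with small quotients. An $\omega$-saturated $0$-expansion of $M$ with the same definable unary sets and the same algebraic closure operator is interdefinable with $M$.
\end{fact}

To our knowledge these are the strongest results available so far. Our main theorem describes the stable intermediate structures with no assumption on $N$. Call a subset $X$ of an abelian group \emph{stable} if the relation $x+y\in X$ does not have the order property. Let $G^{\st}$ be the expansion of $(G,+)$ by all the subgroups of $G$ that are definable in $N$. For a convex subgroup $C$, let $C^{[m]}$ be the intersection of the groups $C'+mG$, where $C'\supsetneq C$ is a convex subgroup (with $G^{[m]}=G$).

\begin{thm}\label{thm:main}
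Let $N=(G,+,<)$ be any ordered abelian group, and let $X\subseteq G^n$ be definable in $N$. The following are equivalent:
\begin{enumerate}
\item $X$ is a stable subset of $G^n$.
\item The structure $(G,+,X)$ is stable.
\item $X$ is definable in $G^{\st}$.
\item $X$ is a Boolean combination of sets $\{x:\ell(x)\in c+B\}$, where $\ell$ is a linear form with integer coefficients, $c\in G$, and for some definable convex subgroup $C$,
\[
B=C+mG\quad(m\ge0)\qquad\text{or}\qquad B=C^{[m']}+mG\quad(m,m'\ge1).
\]
\end{enumerate}
In particular, $G^{\st}$ is the largest stable intermediate structure. Moreover, every stable intermediate structure is 1-based.
\end{thm}

It follows that, for stable reducts, the hypothesis of small quotients in Fact~\ref{fact:afk-order} is superfluous, while regularity is necessary.

\begin{cor}\label{cor:main}
Let $N=(G,+,<)$ be an ordered abelian group, and let $\mathcal C$ be the set of its definable convex subgroups other than $\{0\}$ and $G$.
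\begin{enumerate}
\item Every stable intermediate structure is interdefinable with $(G,+)$ if and only if $N$ is regular.
\item If $G$ has small quotients, then every stable intermediate structure is interdefinable with $(G,+,(C)_{C\in\mathcal D})$ for a unique $\mathcal D\subseteq\mathcal C$.
\end{enumerate}
\end{cor}

For example, the lexicographic power $\Z^d$ has exactly $2^{d-1}$ stable intermediate structures.

In general $G^{\st}$ is not weakly minimal, so Fact~\ref{fact:afk-wm} cannot be used here. The key point is instead a property of indiscernible sequences, which makes sense in the unstable structure $N$ itself: if $(a_i)_{i<\omega}$ is an indiscernible sequence of tuples over $G$, then
\[
\tp(a_0-a_1+a_2/G)=\tp(a_0/G)
\]
(Proposition~\ref{prop:parallelogram}). The argument applies to valued groups as well. In particular it gives the largest stable reduct of every model of the theory of $(\Z,+)$ with $p$-adic valuations (Corollary~\ref{cor:padic}).

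Our second theorem drops stability in the regular case. For a convex subgroup $C$ put
\[
N_C:=\bigl(G,+,([0,a])_{0<a\in C}\bigr).
\]
Call $C$ \emph{admissible} if it contains the least positive element of $G$, whenever there is one.

\begin{thm}\label{thm:regular}
Let $N$ be a nontrivial regular ordered abelian group. Every intermediate structure is interdefinable with exactly one of the following: $N$ itself, or $N_C$ for an admissible convex subgroup $C$.
\end{thm}

So the intermediate structures form a chain. It has two members for $\Z$, which is Fact~\ref{fact:conant}, and three for each dense archimedean group. Theorem~\ref{thm:regular} also contains both parts of Fact~\ref{fact:afk-order}, without small quotients (Corollary~\ref{cor:regular}).

Our third theorem extends Fact~\ref{fact:afk-wm} to structures of arbitrary rank.

\begin{thm}\label{thm:onebased}
Let $M$ be a 1-based $0$-expansion of an abelian group $(G,+)$ such that every definable subgroup of $G$ has small quotients. Let $N$ be an $\omega$-saturated $0$-expansion of $M$. Suppose that for every finite $A\subseteq G$, every subset of $G$ that is definable over $A$ in $N$ is definable over $\acl_M^{\eq}(A)$ in $M$. Then $M$ and $N$ are interdefinable.
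\end{thm}

For instance, $M$ may be any module over a $\Q$-algebra, superstable or not. In Section~\ref{sec:onebased} we check that Fact~\ref{fact:afk-wm} is a special case, and that the imaginaries in the hypothesis cannot be avoided. We do not address the analogous question for fields \cite[Question 4.7]{AFK}.

Several ideas come from earlier work. The stabilizer argument in Proposition~\ref{prop:stable} is a local version of that of Hrushovski and Pillay \cite{HP}, and Neumann's lemma is used much as in the model theory of modules. The ways of extracting and recognizing intervals in Section~\ref{sec:regular} adapt \cite[Lemma 5.1]{AFK} and \cite[Claim 5.16]{AdE}. Removing a finite ambiguity by multiplying by an integer, as we do in Lemma~\ref{lem:cover}, is an idea from \cite[Section 3]{AFK}. The order restricted to bounded intervals is familiar from the classification of additive reducts of real closed fields \cite{MPP,AP}. There all scalars are available, so convex subgroups do not appear. Other notions of linearity for unstable theories are studied in \cite{CM,Tong,Walsberg}; we do not use them.

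\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:stable} we introduce structures of linear type and show that their stable sets are Boolean combinations of cosets. Section~\ref{sec:subgroups} describes their definable subgroups. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:regular} in Section~\ref{sec:regular}, and Theorem~\ref{thm:onebased} in Section~\ref{sec:onebased}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expansions and reducts}
Let $M$ and $N$ have the same universe $G$. We call $M$ a \emph{reduct} of $N$, and $N$ an \emph{expansion} of $M$, if every set definable in $M$ is definable in $N$. If the same holds for definability without parameters, $N$ is a \emph{$0$-expansion} of $M$. Two structures are \emph{interdefinable} if each is a reduct of the other.

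We write $\cN$ for a monster model extending $N$ and $\cG$ for its universe. If $X$ is definable in $N$, then $X^*$ is the corresponding set in $\cN$. A reduct $M$ of $N$ thus gives a reduct $\cM\succ M$ of $\cN$. The following is immediate from compactness.

\begin{obs}\label{obs:stone}
Let $\mathcal B$ be a Boolean algebra of definable subsets of $G^n$, and let $X\subseteq G^n$ be definable. If any two complete types over $G$ that agree on $\mathcal B$ also agree on $X$, then $X\in\mathcal B$.
\end{obs}

\subsection{Groups and stability}
A \emph{linear form} is a map $\ell:G^n\to G$ given by integer coefficients. An \emph{affine form} is a map $t=\ell+c$ with $c\in G$.

\begin{fact}[\cite{Neumann}]\label{fact:neumann}
No group is a finite union of cosets of subgroups of infinite index.
\end{fact}

\begin{fact}[{\cite{HP}, \cite[Chapter 4]{Pillay}}]\label{fact:hp}
An expansion of an abelian group by subgroups of its Cartesian powers is stable and 1-based. In a 1-based $0$-expansion of an abelian group $G$, every definable subset of $G^n$ is a Boolean combination of cosets of subgroups definable over $\acl^{\eq}(\emptyset)$.
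\end{fact}

\begin{fact}[{\cite[Chapter 1, Sections 2 and 3]{Pillay}}]\label{fact:local}
Let $\varphi(x,y)$ be a stable formula over $G$.
\begin{enumerate}
\item Every point of the space of global $\varphi$-types has a Cantor--Bendixson rank.
\item If $q(x)$ is a global type finitely satisfiable in $G$, then $\{b:\varphi(x,b)\in q\}$ is defined by a Boolean combination of formulas $\varphi(a,y)$ with $a$ from $G$.
\end{enumerate}
\end{fact}

\subsection{Coloured chains}
A \emph{coloured chain} is a linear order with unary predicates.

\begin{fact}[{\cite{Rubin}, \cite[Section 12.6]{Poizat}}]\label{fact:rubin}
In a coloured chain, two strictly increasing tuples of the same length $k\ge2$ have the same type as soon as their corresponding pairs of consecutive entries do. In particular, the type of a tuple is determined by the types of its pairs of entries.
\end{fact}

\subsection{Ordered abelian groups}
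Let $N=(G,+,<)$ be an ordered abelian group. For $m\ge1$ and $g\notin mG$, let $\fs_m(g)$ be the largest convex subgroup $C$ with $g\notin C+mG$. For $g\in mG$ put $\fs_m(g)=\{0\}$. Thus, for a convex subgroup $C\neq\{0\}$,
\begin{equation}\label{eq:s}
g\in C+mG\iff \fs_m(g)\subsetneq C.
\end{equation}
Consequently $C^{[m]}=\{g:\fs_m(g)\subseteq C\}$ for every convex subgroup $C$. For a prime $p$, let $\ft_p(g)$ be the union of $\{0\}$ and all the groups in $\fs_p(G)$ that omit $g$. The groups $\fs_m(g)$ and $\ft_p(g)$ are definable uniformly in $g$, and $\fs_{p^r}(G)=\fs_p(G)$ for $r\ge1$ \cite[Section 2]{CH}.

If $C$ is convex and $G/C$ is discrete, let $1_C\in G$ represent the least positive element of $G/C$. With $C$ ranging over all such subgroups, put
\[
E_k:=\bigcup_C(k1_C+C)\quad(k\ne0),\qquad
E_{k,m}:=\bigcup_C(k1_C+C+mG)\quad(0<k<m).
\]
For $s\ge r\ge1$ put
\[
D_{p,r,s}:=\bigcup_{C\in\fs_p(G)}\bigl(C^{[p^s]}+p^rG\bigr)\setminus(C+p^rG).
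\]
These sets are definable. We use the relative quantifier elimination of Cluckers and Halupczok, in their language $L_{\mathrm{syn}}$.

\begin{fact}[{\cite[Theorem 1.13]{CH}}]\label{fact:ch}
Every definable subset of $G^n$ is a Boolean combination of sets defined by formulas of the following kinds, where $t$ and the $t_j$ are affine forms:
\begin{enumerate}[label=(\alph*)]
\item $t(x)>0$ or $t(x)\in mG$;
\item $t(x)\in E_k$, $t(x)\in E_{k,m}$ or $t(x)\in D_{p,r,s}$;
\item $\xi(v_1(t_1(x)),\dots,v_k(t_k(x)))$, where each $v_j$ is one of the maps $\fs_{p^r},\ft_p$, and $\xi$ is a formula in the language of an interpretable coloured chain of convex subgroups, ordered by inclusion, that contains the ranges of the $v_j$.
\end{enumerate}
\end{fact}

In \cite{CH} the formula $\xi$ lives on finitely many auxiliary sorts. Each of them is a definable family of convex subgroups, and their only structure is inclusion and some unary predicates. We have merged them into one chain, with a colour for each sort.

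\begin{fact}[\cite{RZ,Conrad,Weispfenning}]\label{fact:regular}
The following are equivalent: $N$ is regular; $N$ has no definable convex subgroups other than $\{0\}$ and $G$; the quotient $G/C$ is divisible for every convex subgroup $C\ne\{0\}$. In this case the formulas in (a) suffice in Fact~\ref{fact:ch}.
\end{fact}

\section{Stable sets in structures of linear type}\label{sec:stable}

In this section and the next, $N$ is an arbitrary expansion of an abelian group $(G,+)$.

\begin{defn}\label{def:valuation}
\begin{enumerate}
\item A \emph{valuation} is a definable map $v$ from $G$ to an interpretable linear order such that $v(g-h)\le\max\{v(g),v(h)\}$. Its \emph{open balls} are the subgroups $O_\gamma:=\{0\}\cup\{g:v(g)<\gamma\}$, for $\gamma\in v(G)$.
\item A \emph{filtration} for $v$ is a definable family of subgroups $(H_\gamma)_{\gamma\in v(G)}$ with $O_\gamma\subseteq H_\gamma\subseteq\{g:v(g)\le\gamma\}$.
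\item A definable set $P\subseteq G$ is \emph{layered}, with respect to $v$ and $(H_\gamma)$, if whenever $g\in P$ and $v(h)=v(g)=\gamma$, we have $h\in P\iff h-g\in H_\gamma$.
\end{enumerate}
\end{defn}

Note that $v(-g)=v(g)$, and that $v(g+h)=v(g)$ when $v(h)<v(g)$. A filtration is an increasing chain, and the open balls form a filtration. Every definable subgroup $H$ is layered, with respect to a constant valuation and the one-term filtration $H$. All these notions pass to $\cN$, where we keep the symbols $v$, $O_\gamma$, $H_\gamma$ and $P$.

\begin{defn}\label{def:linear}
A subset of $G^n$ is \emph{basic} if it is defined by a formula of one of the following kinds, where $t$ and the $t_j$ are affine forms:
\begin{enumerate}[label=(B\arabic*)]
\item $t(x)>0$, where $<$ is a definable order making $G$ an ordered group;
\item $t(x)\in P$, where $P$ is layered;
\item $\xi(v_1(t_1(x)),\dots,v_k(t_k(x)))$, where the $v_j$ are valuations into one interpretable coloured chain and $\xi$ is a formula in the language of that chain.
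\end{enumerate}
The structure $N$ is \emph{of linear type} if, for all $n$, every definable subset of $G^n$ is a Boolean combination of basic sets.
\end{defn}

\begin{prop}\label{prop:parallelogram}
Let $N$ be of linear type, and let $(a_i)_{i<\omega}$ be a sequence in $\cG^n$ that is indiscernible over $G$. Then $\tp(a_0-a_1+a_2/G)=\tp(a_0/G)$.
\end{prop}

\begin{proof}
Extend the sequence to an indiscernible sequence indexed by $\Z$, and put $a:=a_0-a_1+a_2$. We must show that $a$ and $a_0$ satisfy the same basic formulas. Given an affine form $t$, put $b_i:=t(a_i)$ and $b:=t(a)=b_0-b_1+b_2$.

(B1) The sequence $(b_i)$ is monotone or constant, so $b$ lies between $b_0$ and $b_2$. These have the same sign, and hence so does $b$.

Before the other two cases we compute $v(b)$ for a valuation $v$. If $(v(b_i))_i$ is strictly increasing, then $v(b-b_2)<v(b_2)$, so $v(b)=v(b_2)$. If it is strictly decreasing, then $v(b-b_0)<v(b_0)$, so $v(b)=v(b_0)$. Otherwise it is constant, with value $\gamma$, and we claim that $v(b)=\gamma$. If not, then $v(b)<\gamma$, and by indiscernibility also $v(b_0-b_1+b_3)<\gamma$. Subtracting gives $v(b_2-b_3)<\gamma$. Hence $v(b_0-b_1)<\gamma$, and so $v(b)=v(b_2)=\gamma$ after all.

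(B2) Let $P$ be layered with respect to $v$ and $(H_\gamma)$, and put $\gamma:=v(b)$. In the increasing case $b-b_2\in O_\gamma\subseteq H_\gamma$, so $b\in P\iff b_2\in P\iff b_0\in P$. In the decreasing case we argue in the same way with $b_0$ in place of $b_2$.

Consider the constant case. If $b_0\in P$, then all $b_i\in P$, so $b-b_0=b_2-b_1\in H_\gamma$ and $b\in P$. Conversely, suppose $b\in P$. Then $b_0-b_1+b_3$ is also in $P$ and has value $\gamma$, so $b_3-b_2\in H_\gamma$. By indiscernibility $b-b_0=b_2-b_1\in H_\gamma$, and so $b_0\in P$.

(B3) Put $\gamma_i^j:=v_j(t_j(a_i))$ and $\delta^j:=v_j(t_j(a))$. We have seen that $\delta^j=\gamma_2^j$ if $(\gamma_i^j)_i$ is strictly increasing, and $\delta^j=\gamma_0^j$ otherwise. We show that $(\delta^j)_j$ and $(\gamma_0^j)_j$ have the same type in the chain. By Fact~\ref{fact:rubin} it is enough to consider two coordinates $(\alpha_i)$ and $(\beta_i)$.

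Unless one of them is strictly increasing and the other strictly decreasing, the corresponding pair of entries of $(\delta^j)_j$ is $(\alpha_0,\beta_0)$ or $(\alpha_2,\beta_2)$, and we are done. So let $(\alpha_i)$ increase and $(\beta_i)$ decrease. We need $(\alpha_2,\beta_0)$ and $(\alpha_0,\beta_0)$ to have the same type. If $\alpha_0<\beta_0$, then $\alpha_3<\beta_3<\beta_0$, and we apply Fact~\ref{fact:rubin} to the increasing triples
\[
(\alpha_0,\alpha_3,\beta_0)\quad\text{and}\quad(\alpha_2,\alpha_3,\beta_0).
\]
Otherwise $\beta_0<\beta_{-1}<\alpha_{-1}$, and we apply it to $(\beta_0,\alpha_{-1},\alpha_0)$ and $(\beta_0,\alpha_{-1},\alpha_2)$.
\end{proof}

\begin{prop}\label{prop:stable}
Let $N$ be of linear type, and let $X\subseteq G^n$ be definable and stable. Then $X$ is a Boolean combination of cosets of subgroups of $G^n$ that are definable in $(G,+,X)$.
\end{prop}

\begin{proof}
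Let $\varphi(x,y)$ be the formula $x+y\in X$. Let $p\in S_n(G)$, let $q$ be a global extension of $p$ that is finitely satisfiable in $G$, and let $r$ be the $\varphi$-type of $q$. By Fact~\ref{fact:local}(2) there is a set $Y$, definable in $(G,+,X)$, with $Y^*=\{b:\varphi(x,b)\in q\}$. The subgroup $K:=\{h:Y+h=Y\}$ is also definable in $(G,+,X)$. The group $\cG^n$ acts by translation on the space of global $\varphi$-types. This is an action by homeomorphisms, and $K^*$ is the stabilizer of $r$. In particular,
\begin{equation}\label{eq:stab}
\text{for all }h\in K^*,\qquad (x+h\in X)\in q\iff(x\in X)\in p.
\end{equation}

\begin{claim}
The type $p$ contains $x\in c+K$ for some $c\in G^n$.
\end{claim}

By Fact~\ref{fact:local}(1) there is a clopen set $Z$ in which $r$ is the only point of its Cantor--Bendixson rank. We regard $Z$ as a Boolean combination of sets $X^*-d$, with $d$ in a finite set $D\subseteq\cG^n$. Choose $a_i\models q|GDa_{<i}$ for $i<\omega$. This sequence is indiscernible over $GD$, so $(a_i+d)_i$ is indiscernible over $G$ for each $d\in D$. By Proposition~\ref{prop:parallelogram},
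\[
a_0-a_1+a_2+d\in X^*\iff a_0+d\in X^*.
\]
Put $h:=a_0-a_1$. Since $a_0\in Z$, we get $a_2+h\in Z$. Since $a_2\models q|GDa_0a_1$, this says that the translate $r+h$ lies in $Z$. It has the same rank as $r$, so $r+h=r$. Thus $a_0-a_1\in K^*$. As $\tp(a_1/Ga_0)$ is finitely satisfiable in $G$, there is $c\in G^n$ with $a_0-c\in K^*$. This proves the claim.

Now let $p,p'\in S_n(G)$ contain the same cosets of subgroups definable in $(G,+,X)$. By Observation~\ref{obs:stone} it is enough to show that they agree on $X$. Suppose instead that $p$ contains $x\in X$ and $p'$ does not. Take $q,K$ for $p$ and $q',K'$ for $p'$ as above. By the claim, there is $c\in G^n$ such that both types contain $x\in c+(K\cap K')$. Choose $a_0,b_0,a_1,b_1,\dots$ in this order, with $a_i$ realizing $q$ and $b_i$ realizing $q'$ over $G$ and all earlier choices.

If $i>j$, then \eqref{eq:stab} with $h=b_j-c$ gives $a_i+b_j-c\in X^*$. If $i\le j$, then \eqref{eq:stab} for $q'$, with $h=a_i-c$, gives $a_i+b_j-c\notin X^*$. This contradicts the stability of $X$.
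\end{proof}

\section{Definable subgroups}\label{sec:subgroups}

Let $N$ be of linear type. Fix a collection of basic formulas whose Boolean combinations give all the definable sets. The \emph{relevant filtrations} are those used for the layered sets in this collection, together with the open balls of all the valuations it uses. A subgroup of $G$ is \emph{special} if it is either
\begin{itemize}
\item a definable subgroup that is convex for one of the orders used, or
\item an intersection $\bigcap_{\gamma\in I}H_\gamma$, where $(H_\gamma)$ is a relevant filtration and $I$ is a nonempty definable set of indices.
\end{itemize}
Special subgroups are definable.

\begin{prop}\label{prop:subgroups}
Every definable subgroup $K\le G^n$ has a subgroup of finite index of the form $\bigcap_{j=1}^k\ell_j^{-1}(B_j)$, where the $\ell_j$ are linear forms and the $B_j$ are special.
\end{prop}

\begin{proof}
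Let $\mathcal F$ be the family of those groups $\ell^{-1}(B)$, with $\ell$ a linear form and $B$ special, whose intersection with $K$ has finite index in $K$. By compactness it suffices to show that every $e\in\bigcap_{F\in\mathcal F}F^*$ lies in $K^*$. Fix such an $e$.

Say that a statement holds for \emph{almost all} $x\in K^*$ if the exceptions are covered by finitely many cosets of subgroups of infinite index in $K^*$. These subgroups need not be definable. We will show that, for each basic formula $\theta$ in our collection,
\begin{equation}\label{eq:aa}
\theta(x)\leftrightarrow\theta(x+e)\qquad\text{for almost all }x\in K^*.
\end{equation}
This is enough. Indeed, by Fact~\ref{fact:neumann} some $x\in K^*$ satisfies \eqref{eq:aa} for all the finitely many formulas in a description of $K$. Then $x+e\in K^*$, and so $e\in K^*$.

Fix an affine form $t=\ell+c$. Put $d:=\ell(e)$ and write $g$ for $t(x)$, so that $t(x+e)=g+d$. If $d=0$ there is nothing to check for this form, so assume $d\neq0$.

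\begin{claim}
Let $(H_\gamma)$ be a relevant filtration, and let $\gamma$ be an index in $\cN$ with $d\notin H_\gamma$. Then for each $u\in\cG$ we have $g\notin u+H_\gamma$ for almost all $x\in K^*$.
\end{claim}

The exceptions form at most one coset of $K^*\cap\ell^{-1}(H_\gamma)$. Suppose that this group has finite index $k$ in $K^*$. In $N$, let
\[
I:=\{\delta:[K:K\cap\ell^{-1}(H_\delta)]\le k\},\qquad B:=\bigcap_{\delta\in I}H_\delta.
\]
The set $I$ is definable and $\gamma\in I^*$, so $B$ is special and $B^*\subseteq H_\gamma$. The intersection of a chain of subgroups of index at most $k$ has index at most $k$. Hence $\ell^{-1}(B)\in\mathcal F$, and $d\in B^*\subseteq H_\gamma$, a contradiction. This proves the claim.

(B3) Let $v$ be one of the valuations used, and put $\gamma:=v(d)$. Then $d\notin O_\gamma$. By the claim, for almost all $x$ neither $g$ nor $g+d$ lies in $O_\gamma$. Both then have value at least $v(d)$, and therefore
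\begin{equation}\label{eq:value}
v(g+d)=v(g)\ge\gamma\qquad\text{for almost all }x.
\end{equation}
Applying this to each pair $v_j,t_j$ gives \eqref{eq:aa} for formulas of kind (B3).

(B2) Let $P$ be layered with respect to $v$ and $(H_\delta)$, let $\gamma:=v(d)$, and let $x$ satisfy \eqref{eq:value}. If $d\in H_{v(g)}$, then $g\in P\iff g+d\in P$. This covers every case except when $v(g)=\gamma$ and $d\notin H_\gamma$. Now $P\cap v^{-1}(\gamma)$ is contained in one coset of $H_\gamma$. If $d\notin H_\gamma$, the claim shows that for almost all $x$ neither $g$ nor $g+d$ lies in that coset. So in the remaining case, for almost all $x$, neither lies in $P$.

(B1) Let $C$ be the convex hull of $\ell(K)$. It is special and $K\subseteq\ell^{-1}(C)$, so $d\in C^*$. Let $O$ be the smallest convex subgroup of $\cG$ containing $d$. By saturation, $C^*$ has an element larger than all multiples of $|d|$. Hence $\ell(K^*)\not\subseteq O$. As $\cG/O$ is torsion-free, $K^*\cap\ell^{-1}(O)$ has infinite index in $K^*$. So $g\notin O$ for almost all $x$, and then $g$ and $g+d$ have the same sign.
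\end{proof}

As in the introduction, let $G^{\st}$ be the expansion of $(G,+)$ by all the subgroups of $G$ definable in $N$.

\begin{thm}\label{thm:general}
Let $N$ be of linear type and let $X\subseteq G^n$ be definable. The following are equivalent:
\begin{enumerate}
\item $X$ is stable.
\item $(G,+,X)$ is stable.
\item $X$ is definable in $G^{\st}$.
\item $X$ is a Boolean combination of sets $\{x:\ell(x)\in c+B\}$ with $B$ special.
\end{enumerate}
Every stable reduct $M$ of $N$ expanding $(G,+)$ is interdefinable with the expansion of $(G,+)$ by the $M$-definable subgroups of the groups $G^n$. In particular it is 1-based.
\end{thm}

\begin{proof}
Propositions~\ref{prop:stable} and~\ref{prop:subgroups} give (1)$\Rightarrow$(4). The implications (4)$\Rightarrow$(3) and (2)$\Rightarrow$(1) are trivial, and (3)$\Rightarrow$(2) holds because $G^{\st}$ is stable by Fact~\ref{fact:hp}. The last part follows from Proposition~\ref{prop:stable} and Fact~\ref{fact:hp}.
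\end{proof}

For a prime $p$ and $a,b\in\Z$, write $a\preceq_pb$ if every power of $p$ dividing $a$ also divides $b$. Alouf and d'Elb\'ee \cite{AdE} found proper stable expansions of the group inside nonstandard models of $(\Z,+,\preceq_p)$, by naming a ball. It turns out that the balls account for all stable sets.

\begin{cor}\label{cor:padic}
Let $S$ be a nonempty set of primes and let $N\equiv(\Z,+,(\preceq_p)_{p\in S})$. The largest stable reduct of $N$ expanding $(G,+)$ is obtained by naming the groups $\{g:a\preceq_pg\}$, for $p\in S$ and $a\in G$.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1]{AdE}, every definable set is a Boolean combination of conditions $t(x)\preceq_pt'(x)$ and $t(x)\in mG$. (The equation $t(x)=0$ is equivalent to $0\preceq_pt(x)$.) After reversing its order, the $p$-adic valuation is a valuation in our sense. So $N$ is of linear type. The intersection of a nonempty definable family of open balls is one of the groups in the statement, because this holds in $\Z$. The only other special subgroups are $\{0\}$ and the $mG$. Now apply Theorem~\ref{thm:general}.
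\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

From now until the end of Section~\ref{sec:regular}, $N=(G,+,<)$ is an ordered abelian group. Theorem~\ref{thm:main} follows at once from Theorem~\ref{thm:general} and the next lemma.

\begin{lem}\label{lem:oag}
$N$ is of linear type. The basic formulas can be chosen so that every special subgroup has one of the two forms in Theorem~\ref{thm:main}(4).
\end{lem}

\begin{proof}
By \eqref{eq:s}, $\fs_m$ is a valuation. Its open ball at $\gamma\neq\{0\}$ is $\gamma+mG$, and $\{g:\fs_m(g)\subseteq\gamma\}=\gamma^{[m]}$. The map $\ft_p$ is a valuation too, since a subgroup omitting $g-h$ omits $g$ or $h$. Its open balls are convex. For $\gamma\in\ft_p(G)$, the definition of $\ft_p$ gives $\ft_p(g)\subseteq\gamma$ if $g\in\gamma$, and $\ft_p(g)\supseteq\gamma$ if $g\notin\gamma$. So $H_\gamma:=\gamma$ is a filtration for $\ft_p$.

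Thus the formulas in Fact~\ref{fact:ch}(a) and (c) are basic. We now treat the three kinds of sets in (b).

Suppose that $G/C$ is discrete. Then $C=\fs_2(1_C)$, and every larger convex subgroup contains $1_C$. Hence $\ft_2$ has value $C$ on $k1_C+C$ for $k\ne0$. It follows that $E_k$ is layered with respect to $\ft_2$ and $H_\gamma=\gamma$.

Similarly, for $0<k<m$ the map $\fs_m$ has value $C$ on $k1_C+C+mG$. So $E_{k,m}$ is layered with respect to $\fs_m$ and $H_\gamma=\gamma+mG$.

Finally, $H_\gamma:=\gamma^{[p^s]}+p^rG$ is a filtration for $v:=\fs_{p^r}$ when $s\ge r$. The set $P:=\{g:g\in H_{v(g)}\}$ is layered with respect to it. Every element of $(C^{[p^s]}+p^rG)\setminus(C+p^rG)$ has value $C$, so $D_{p,r,s}=P\setminus p^rG$. Hence $N$ is of linear type.

It remains to list the special subgroups. The order and the maps $\ft_p$ give only definable convex subgroups. The constant valuations give $\{0\}$ and the $mG$. Let $(H_\gamma)$ be a relevant filtration for $\fs_m$, and let $I$ be a nonempty definable set of indices. If $I$ has a least element $\gamma$, then the intersection is $H_\gamma$, which has the required form. Otherwise it is
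\[
\{g:\fs_m(g)\subseteq\gamma\text{ for all }\gamma\in I\}=C^{[m]}=C^{[m]}+mG,
\]
where $C:=\bigcap_{\gamma\in I}\gamma$ is a definable convex subgroup.
\end{proof}

To tell reducts apart we use certain involutions. Let $u,u'\in\cG$ be divisible by all positive integers, and let $\lambda:\cG\to\Q$ be a homomorphism with $\lambda(u)=1$ and $\lambda(u')=-1$. Then
\begin{equation}\label{eq:swap}
\sigma(x):=x+\lambda(x)(u'-u)
\end{equation}
is an automorphism of $(\cG,+)$ of order two. It sends $u$ to $u'$, fixes $\ker\lambda$ pointwise, and preserves every convex subgroup containing $u$ and $u'$.

\begin{lem}\label{lem:independent}
Let $C,C_1,\dots,C_k$ be definable convex subgroups, with $C$ different from $\{0\}$, $G$ and all the $C_i$. Then $C$ is not definable in $(G,+,C_1,\dots,C_k)$.
\end{lem}

\begin{proof}
Add $\{0\}$ and $G$ to the list of the $C_i$, and let $C_-\subsetneq C\subsetneq C_+$ be the two members of the list adjacent to $C$. By saturation there is a divisible element $u\in C^*$ with no nonzero multiple in $G+C_-^*$. Indeed, finitely many of these conditions are satisfied by a suitable multiple of any element of $C\setminus C_-$. Likewise there is a divisible $u'\in C_+^*$ with no nonzero multiple in $G+C^*$.

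Then $u$ and $u'$ are linearly independent over $G+C_-^*$. So we can choose $\lambda$ in \eqref{eq:swap} to vanish on $G+C_-^*$. The resulting $\sigma$ fixes $G$ pointwise and preserves each $C_i^*$, but it does not preserve $C^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) If $N$ is not regular, there is some $C\in\mathcal C$ by Fact~\ref{fact:regular}. Then $(G,+,C)$ is stable, and it is a proper expansion of $(G,+)$ by Lemma~\ref{lem:independent}. If $N$ is regular, then $\mathcal C=\emptyset$ and $\{0\}^{[m']}=G$ by Fact~\ref{fact:regular}. So the groups in Theorem~\ref{thm:main}(4) are just the $mG$ with $m\ge0$.

(2) Uniqueness follows from Lemma~\ref{lem:independent}. For existence, by Theorem~\ref{thm:general} it suffices to take a definable subgroup $K\le G^n$ and show that $(G,+,K)$ is interdefinable with an expansion of $(G,+)$ by convex subgroups.

Apply Proposition~\ref{prop:subgroups} and Lemma~\ref{lem:oag}. Each $B_j$ that is not convex contains some $mG$ with $m\ge1$, so it has finite index in $G$. Discarding these, we find that $K$ is commensurable with a group $K'=\bigcap_{j=1}^k\ell_j^{-1}(B_j)$, where $B_1\subseteq\dots\subseteq B_k$ are definable and convex.

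Let $V_j$ be the group of linear forms that lie in the rational span of $\ell_1,\dots,\ell_j$. As $G/B_j$ is torsion-free, $\ell(K')\subseteq B_j$ for all $\ell\in V_j$. The group of all linear forms has a basis in which each $V_j$ is spanned by an initial segment. So after a change of coordinates in $\mathrm{GL}_n(\Z)$ we have $K'=C_1\times\dots\times C_n$, with each $C_i$ definable and convex.

Choose $m\ge1$ with $mK\subseteq K'$ and $mK'\subseteq K$. Since $G^n/K'$ is torsion-free, $K\subseteq K'$ and $K'=\{x:mx\in K\}$. Hence the $C_i$ are definable from $K$. Conversely, $mK'=K'\cap mG^n$ has finite index in $K'$. So $K$ is a finite union of cosets of $mK'$, and is definable from the $C_i$.
\end{proof}

\section{All reducts of regular groups}\label{sec:regular}

In this section $N$ is nontrivial and regular, and $M$ is an intermediate structure. Put
\[
C(M):=\{a\in G:[0,|a|]\text{ is definable in }M\}.
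\]
For $0\le b\le a$ we have $[0,b]=[0,a]\cap(b-[0,a])$ and $[0,2a]=[0,a]\cup(a+[0,a])$. So $C(M)$ is a convex subgroup, and it is clearly admissible.

We will use the following property, which holds in archimedean groups and therefore in $N$:
\begin{itemize}
\item[$(\dagger)$] If $S\subseteq G$ is definable in $N$, nonempty and bounded below, and $b>0$, then $c-b<S$ for some $c\in S$. The symmetric statement holds for sets bounded above.
\end{itemize}
In particular, a nonempty bounded definable set $F$ satisfies $F+g\subseteq F$ only for $g=0$.

\begin{lem}\label{lem:interval}
Let $U\subseteq G$ be a finite union of convex sets that is definable in $M$ and is bounded below or bounded above. Then every closed interval contained in $U$ has its length in $C(M)$.
\end{lem}

\begin{proof}
We may assume that $U$ is nonempty and bounded below. We argue by induction on the number of its convex components. Let $J$ be the first one; it is definable in $N$.

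We first show that $J-J\subseteq C(M)$. Let $c'<c'+d$ be elements of $J$. We may assume that $d$ is not the least positive element of $G$. Then there is $b>0$ with $2b\le d\le3b$, since this is so in archimedean groups. By $(\dagger)$, choose $c\in J$ with $c\le c'$ and $c-b<J$. Then $[c,c+2b]\subseteq J$. Put
\[
E:=U\cap(2c+b-U).
\]
If $s\in E$, then both $s$ and $2c+b-s$ lie in $U\cap(c-b,c+2b)\subseteq J$. So $E=J\cap(2c+b-J)$ is convex and bounded, and it contains $c$ and $c+b$. Hence $F:=E\cap(E-b)$ is nonempty and bounded. We claim that
\[
[0,b]=\{g:F+g\subseteq E\}.
\]
The inclusion from left to right holds by convexity. Suppose $F+g\subseteq E$. If $g<0$, convexity gives $F+g\subseteq F$. If $g>b$, it gives $F+(g-b)\subseteq F$. Both contradict $(\dagger)$, which proves the claim. As $E$ and $F$ are definable in $M$, we get $b\in C(M)$ and hence $d\in C(M)$.

If $U=J$ we are done. Otherwise it suffices to show that $J$ is definable in $M$, since the induction hypothesis then applies to $U\setminus J$. We may assume that $J$ is not a singleton. Take $a>0$ in $J-J$ and, by $(\dagger)$, take $c_1,c_2\in J$ with $c_1-a<J<c_2+a$. There is $u\le c_2+a$ with $J<u<U\setminus J$. Then $J=U\cap[c_1-a,u]$, and this interval has length at most $c_2-c_1+2a\in C(M)$.
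\end{proof}

\begin{lem}\label{lem:uniform}
If $<$ is not definable in $M$, then $C(\cM)$ is the convex hull of $C(M)$ in $\cG$.
\end{lem}

\begin{proof}
Clearly $C(\cM)$ contains this convex hull. For the converse, let $\varphi(x,z)$ be a formula of $M$, and let $D$ be the set of those $b\ge0$ for which $[0,b]=\varphi(G,z)$ for some $z$. Then $D\subseteq C(M)$ and $D$ is definable in $N$. It is enough to show that $D$ has an upper bound in $C(M)$.

Suppose not. Then $C(M)$ is nonzero and is the convex hull of $D\cup-D$, so it is definable in $N$. By Fact~\ref{fact:regular}, $C(M)=G$, and $D$ is unbounded. Fix $a>0$. Call a set $S=\varphi(G,z)$ \emph{good} if there is $b\in G$ such that
\begin{enumerate}[label=(\roman*)]
\item $0\in S$, $S=b-S$ and $2b\notin S$;
\item $s-[0,a]\subseteq S$ for every $s\in S\setminus[0,a]$.
\end{enumerate}
Since $[0,a]$ is definable in $M$, so is the set of $z$ for which $\varphi(G,z)$ is good. The interval $[0,b]$ is good for every $b>0$ in $D$.

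We claim that a good set has no negative element. After quantifying over the parameters, this is a first-order statement about ordered groups. So it is enough to check it for an arbitrary set $S$ satisfying (i) and (ii) in an archimedean group. Suppose $s\in S$ and $s<0$. By (ii), $(-\infty,s]\subseteq S$. By (i), $[b-s,\infty)\subseteq S$. Using (ii) again and $0\in S$, we get $[0,\infty)\subseteq S$, and hence also $(-\infty,b]\subseteq S$. One of these two half-lines contains $2b$, contrary to (i).

So $[0,\infty)$ is the union of the good sets. It is therefore definable in $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Suppose that $<$ is not definable in $M$. Put $C:=C(M)$ and $O:=C(\cM)$. By Lemma~\ref{lem:uniform}, $O$ is the convex hull of $C$. By definition $N_C$ is a reduct of $M$. For the converse, let $X\subseteq G^n$ be definable in $M$, and let $x,x'\in\cG^n$ have the same type over $G$ in the sense of $N_C$. By Observation~\ref{obs:stone} it suffices to show that $x\in X^*\iff x'\in X^*$.

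The group $G+O$ is pure in $\cG$. For $C=\{0\}$ this holds because $N\prec\cN$, and otherwise because $G/C$ is divisible. So the linear forms $\ell$ with $\ell(x)\in G+O$ make up a direct summand of the group of all linear forms. After a change of coordinates in $\mathrm{GL}_n(\Z)$ and a translation by an element of $G^n$, we may write $x=(y,z)$, where
\begin{equation}\label{eq:split}
y\in O^r\qquad\text{and}\qquad\ell(z)\notin G+O\text{ for every linear form }\ell\neq0.
\end{equation}
These properties are determined by the $N_C$-type, so they also hold for $x'=(y',z')$.

By Fact~\ref{fact:regular}, $X$ is defined by a Boolean combination of congruences, whose moduli all divide some $m\ge1$, and of inequalities
\[
t_j(y,z):=\ell_j(y)+\ell_j'(z)+c_j>0.
\]
Let $I$ be the set of those $j$ with $\ell_j'\ne0$. Choose $w\in m\Z^{n-r}$ with $\ell_j'(w)\neq0$ for all $j\in I$. Let $X_0$ be the set defined by the same Boolean combination, after replacing the $j$th inequality, for each $j\in I$, by the truth value of $\ell_j'(w)>0$.

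We claim that $x\in X^*\iff x\in X_0^*$. Replacing $X$ and $X_0$ by their complements if necessary, assume that $x\notin X_0^*$. Consider the $\cM$-definable set
\[
U:=\{s\in\cG:(y,z+ws)\in X^*\}.
\]
The congruences and the inequalities with $j\notin I$ do not depend on $s$. So $U$ is a finite union of convex sets, and it is bounded above because $x\notin X_0^*$. By \eqref{eq:split}, $t_j(y,z)\notin O$ for $j\in I$. Hence there is $b>O$ with $|\ell_j'(w)|\,b<|t_j(y,z)|$ for all $j\in I$. This follows from saturation if $C\ne\{0\}$, and from the density of the order if $C=\{0\}$. None of the inequalities changes its truth value as $s$ ranges over $[0,b]$. So if $0\in U$, then $[0,b]\subseteq U$, and Lemma~\ref{lem:interval} applied to $\cM$ gives $b\in O$. This is impossible, so $x\notin X^*$ and the claim holds.

In the same way, $x'\in X^*\iff x'\in X_0^*$. Now $X_0$ involves only congruences and inequalities $\ell_j(y)+c_j>0$. The congruences are definable in $(G,+)$. If $c_j\notin C$, the inequality is decided on $O^r$ by the sign of $c_j$. If $c_j\in C$, it holds at a point of $O^r$ exactly when $\ell_j(y)+c_j\in(0,a]$ for some $a\in C$. Hence $x$ and $x'$ agree on $X_0^*$, and so on $X^*$. Thus $M$ is interdefinable with $N_C$.

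It remains to see that the listed structures are distinct. Let $C$ be admissible. We show that $N_C$ defines neither $(0,\infty)$ nor any interval $[0,b]$ with $b>C$. If $C=\{0\}$, then $G$ is dense and each of these sets is unstable, whereas $N_C=(G,+)$ is stable.

Otherwise let $O$ be the convex hull of $C$ in $\cG$. By saturation there is a divisible element $u>O$ such that $ku<g$ for all $k\ge1$ and all $g\in G$ with $g>C$. No nonzero multiple of $u$ lies in $G+O$. Indeed, if $ku=g+o$ with $k\ge1$, $g\in G$ and $o\in O$, then $g>C$, and $2ku<g$ gives $ku<-o$, which is false. So we may apply \eqref{eq:swap} with $u'=-u$ and with $\lambda$ vanishing on $G+O$. The resulting $\sigma$ fixes $G$ and $O$ pointwise, so it preserves $X^*$ for every $X$ definable in $N_C$. Since $\sigma(u)=-u$, it preserves none of the sets in question.
\end{proof}

\begin{cor}\label{cor:regular}
Let $N$ be regular, and let $M$ be an intermediate structure that is not interdefinable with $(G,+)$. Then $M$ defines an infinite interval $[0,a]$ and the order on it. In particular, $M$ is unstable and defines a subset of $G$ that is not definable in $(G,+)$.
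\end{cor}

\begin{proof}
By Theorem~\ref{thm:regular}, $M$ defines an infinite interval $[0,a]$. On this interval, $x\le y$ is equivalent to $y-x\in[0,a]$. So $[0,a]$ is not definable in any stable expansion of $(G,+)$.
\end{proof}

\section{Expansions of 1-based groups}\label{sec:onebased}

Let $M$ be as in Theorem~\ref{thm:onebased}. Every definable subgroup $L\le G^n$ has small quotients. This follows by induction on $n$, since $L$ is an extension of a definable subgroup of $G^{n-1}$ by a definable subgroup of $G$.

The next lemma concerns only $M$ and its monster model $\cM$. It says that an algebraic cover can be parametrized without increasing the number of variables.

\begin{lem}\label{lem:cover}
If $a\in\cG^n$ and $e\in\acl^{\eq}(Ga)$, then there is $a'\in\cG^n$ such that $(a,e)$ is in $\dcl^{\eq}(Ga')$.
\end{lem}

\begin{proof}
All the groups below are taken in $\cM$. Write $e=f(b)$, with $f$ a $\emptyset$-definable map and $b\in\cG^k$. Let $q$ be the global nonforking extension of $\tp(b/\acl^{\eq}(Ga))$. Let $\mathcal H$ be the family of $G$-definable subgroups of $\cG^k$ that have a coset in $q$. For $H\in\mathcal H$ this coset is invariant over $\acl^{\eq}(Ga)$, so it equals $b+H$ and is algebraic over $Ga$.

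By Fact~\ref{fact:hp}, an automorphism over $G$ that fixes all these cosets fixes $q$. It then fixes $e$, since $q$ contains the formula $f(y)=e$. As $\mathcal H$ is closed under finite intersections, there is a single $H\in\mathcal H$ with
\[
b+H\in\acl^{\eq}(Ga)\qquad\text{and}\qquad e\in\dcl^{\eq}(G,b+H).
\]

Choose $\theta(x,y)\in\tp(a,b/G)$ such that $\theta(a,\cG^k)$ is a finite union of cosets of $H$. By Fact~\ref{fact:hp}, $\theta$ is a Boolean combination of cosets $c_i+L_i$, where $c_i\in G^{n+k}$ and the $L_i$ are $G$-definable. Let $I$ be the set of those $i$ with $(a,b)\in G^{n+k}+L_i$. Put
\[
L:=\bigcap_{i\in I}L_i,\qquad F:=\{y:(0,y)\in L\}.
\]
The coset $(a,b)+L$ is $G$-definable, so it contains some $c\in G^{n+k}$.

We claim that $F\cap H$ has finite index in $F$. For $i\notin I$, let
\[
T_i:=\{y\in F:(a,b+y)\in c_i+L_i\}.
\]
If $T_i$ is nonempty, it is a coset of $F_i:=\{y\in F:(0,y)\in L_i\}$, and $F_i$ has infinite index in $F$. For otherwise $T_i$ would contain some $y\in G^k$, giving $(a,b)\in c_i-(0,y)+L_i$ and $i\in I$. If $y\in F$ lies in none of the $T_i$, then $(a,b+y)$ and $(a,b)$ lie in the same cosets $c_i+L_i$, so $\theta(a,b+y)$ holds. Thus $F$ is covered by the $T_i$ and finitely many cosets of $F\cap H$. The claim follows from Fact~\ref{fact:neumann}.

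Choose $m\ge1$ with $mF\subseteq H$. As $mL$ has finite index in $L$, each of its cosets in $L$ meets $G^{n+k}$. So after changing $c=(c',c'')\in G^{n+k}$ we may write
\[
(a,b)=(c',c'')+m(a',b'),\qquad(a',b')\in L.
\]
Then $a=c'+ma'$ is in $\dcl(Ga')$. Moreover $a'$ determines $b'+F$, hence $mb'+H$, hence $b+H$, and hence $e$, all definably over $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onebased}]
We show by induction on $n$ that every $N$-definable subset of $G^n$ is definable in $M$. For $n=1$ this is part of the hypothesis. Assume it for $n$.

Let $S$ be a sort of $M^{\eq}$, and let $R\subseteq G^n\times S$ be definable in $M$, with fibres over $G^n$ of bounded finite size. We first show that every $N$-definable subset $Y$ of $R$ is definable in $M$. By Lemma~\ref{lem:cover} and compactness, $R$ is the union of the images of finitely many $M$-definable maps $f_i:D_i\to R$ with $D_i\subseteq G^n$. Each $f_i^{-1}(Y)$ is definable in $M$ by the induction hypothesis. Hence so is $Y=\bigcup_if_i(f_i^{-1}(Y))$.

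Now let $X\subseteq G^{n}\times G$ be definable in $N$ over a finite set $A$. By hypothesis, for each $a\in G^n$ the fibre $X_a$ has the form $\psi(G,e)$, with $\psi$ a formula of $M^{\eq}$ without parameters and $e\in\acl_M^{\eq}(Aa)$. So $(a,e)$ lies in a relation $R$ as above that is definable over $A$. For a fixed pair $(\psi,R)$, the set
\[
Y_{\psi,R}:=\{(a,e)\in R:X_a=\psi(G,e)\}
\]
is definable in $N$ over $A$, and so it is definable in $M$ by the previous paragraph. The projections of these sets cover $G^n$. By $\omega$-saturation, finitely many of them do. Then $(a,g)\in X$ if and only if, for one of these finitely many pairs, there is $e$ with $(a,e)\in Y_{\psi,R}$ and $\psi(g,e)$. Hence $X$ is definable in $M$.
\end{proof}

\begin{rem}
Fact~\ref{fact:afk-wm} is a special case of Theorem~\ref{thm:onebased}. Assume its hypotheses, and name finitely many constants so that $+$ is $\emptyset$-definable in $M$. By weak minimality, every definable subgroup of $G$ is finite or of finite index, so it has small quotients.

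Let $U\subseteq G$ be definable over $A$ in $N$. It is definable in $M$, so by Fact~\ref{fact:hp} it differs by a finite set from a union $U_0$ of cosets of some $mG$ with $m\ge1$. Since $G/mG$ is finite, $U_0$ is definable over $\acl_M^{\eq}(\emptyset)$. Hence the finite set $U\mathbin\triangle U_0$ lies in $\acl_N(A)=\acl_M(A)$. So $U$ is definable over $\acl_M^{\eq}(A)$.
\end{rem}

Without weak minimality, it is not enough to compare algebraic closures in the home sort.

\begin{exmp}
Let $W\le V$ be $\Q$-vector spaces with $W$ and $V/W$ of infinite dimension, and let $M:=(V,+,W)$. Make $V/W$ a vector space over $\Q(i)$, and let $N$ be the expansion of $M$ by the subgroup $\{(x,y):y+W=i(x+W)\}$. Passing to an elementary extension, we may take $N$ to be $\omega$-saturated.

The only subgroups of $V$ invariant under all endomorphisms of $N$ are $\{0\}$, $W$ and $V$. By quantifier elimination down to positive primitive formulas, the definable unary sets in both structures are therefore the Boolean combinations of points and cosets of $W$. For $w\in W$ and a linear functional $\lambda$ with $\lambda(w)=0$, the map $x\mapsto x+\lambda(x)w$ is an automorphism of $N$. It follows that in both structures the algebraic closure is the $\Q$-linear span. But over any finite set, $M$ has an automorphism that does not commute with $i$ on $V/W$. So $N$ is a proper expansion of $M$.
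\end{exmp}

\end{document}
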